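\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\title{Fundamental groups of surfaces with everywhere good reduction over quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finite group is the fundamental group of a smooth projective surface over $\qq$ that has everywhere good reduction over a positive proportion of quadratic fields. We also produce Enriques surfaces and K3 surfaces with this reduction property, including an explicit K3 surface for which the proportion is at least $1/16$. Neither kind of surface can have everywhere good reduction over $\qq$, and Schr\"oer's recent K3 examples were confined to three quadratic fields. The proofs combine the geometric sieve with simultaneous resolution of nodes. To supply the local input for the sieve, we prove a Bertini theorem that gives smooth complete intersections of one fixed multidegree over every prime field.
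\end{abstract}

\maketitle

\section{Introduction}

Good reduction at every prime is a severe condition on a variety over $\qq$. Abrashkin and Fontaine proved that such a variety has no holomorphic $1$-forms or $2$-forms, which excludes curves of positive genus, abelian varieties, and K3 surfaces \cite{Abrashkin, Fontaine85, Fontaine93}. Schr\"oer excluded Enriques surfaces \cite{SchroerEnriques}. No surface of nonnegative Kodaira dimension with this property is known; see \cite{BMP} for a survey. This leads to the problem, raised for K3 surfaces in \cite{SchroerK3}, of deciding how much of this scarcity persists over number fields of small degree. Here we show that, for each of these surfaces and for finite fundamental groups, degree two already suffices.

Throughout, a smooth projective surface over a number field $K$ has \emph{everywhere good reduction} if it is the generic fiber of a smooth and proper algebraic space over $\cO_K$. This is the usual convention for surfaces, as in \cite{LM}. We order quadratic fields by the absolute value of the discriminant.

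\begin{definition}
A smooth projective surface $X$ over $\qq$ is \emph{quadratically good} if $X_K$ has everywhere good reduction for a positive proportion of real quadratic fields $K$ and for a positive proportion of imaginary quadratic fields $K$.
\end{definition}

\begin{thm}\label{thm:groups}
For every finite group $G$, there is a quadratically good surface $X$ of general type with $\pi_1(X(\cc)) \cong G$.
\end{thm}

\noindent This is an arithmetic form of the theorem of Godeaux and Serre \cite[\S 20]{Serre}. It follows from a statement about arbitrary smooth schemes over $\zz$ with small boundary.

\begin{thm}\label{thm:general}
Let $Y$ be a projective scheme over $\zz$, and let $Y^\circ \subset Y$ be an open subscheme that is smooth over $\zz$ of relative dimension $m \geq 4$. Suppose that $Y^\circ(\cc)$ is nonempty and connected, and that every fiber of $Y \smallsetminus Y^\circ$ over $\Spec \zz$ has dimension at most $m-4$. Then there are a quadratically good surface $X$ of general type and a morphism $X \to Y^\circ_\qq$ that induces an isomorphism $\pi_1(X(\cc)) \cong \pi_1(Y^\circ(\cc))$.
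\end{thm}

The same method applies to the classical families.

\begin{thm}\label{thm:classical}
\leavevmode
\begin{enumerate}
\item\label{it:hyp} For each $d \geq 2$, a positive proportion of the integral forms of degree $d$ in four variables, ordered by the size of their coefficients, define quadratically good surfaces in $\pp^3$.
\item\label{it:enr} There are quadratically good Enriques surfaces.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:explicit}
The K3 surface with Weierstrass equation
\begin{equation}\label{eq:seven}
y^2 + (1+t-t^2)xy + (t^2-t^3)y = x^3 + (t^2-t^3)x^2
\end{equation}
has everywhere good reduction over every quadratic field whose discriminant is congruent to $7$, $14$, or $28$ modulo $49$. These fields have density $1/16$.
\end{thm}

\noindent Schr\"oer used Kummer constructions to obtain K3 surfaces with everywhere good reduction over three quadratic fields and over an infinite family of $S_3$-fields \cite{SchroerK3}. Sch\"utt found Enriques surfaces over rings of integers in special one-parameter families \cite[\S 11]{Schutt}. Theorem~\ref{thm:classical} shows that no special geometry is needed, since the quadratically good quartics are Zariski dense in the space of all quartics.

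For K3 and Enriques surfaces, degree two is the best possible, by the theorems quoted above. We do not decide whether it is the best possible in Theorem~\ref{thm:groups}: the existence of a smooth and proper scheme over $\zz$ whose geometric generic fiber is connected but not simply connected is left open. Our smooth models are algebraic spaces, and we do not claim that they are projective.

\medskip

The starting point is that a general singular member of a linear system has a single node. Worse singularities occur in codimension two, so Ekedahl's sieve \cite{Ekedahl} produces surfaces over $\zz$ that avoid them at every prime. By a construction going back to Atiyah \cite{Atiyah} (see also \cite{Artin, LM}), a node in a family of surfaces can be resolved simultaneously after adjoining one square root. Finitely many local square roots can all be adjoined by a single quadratic field.

The difficulty in Theorem~\ref{thm:general} is that the sieve needs a suitable member of the \emph{same} linear system over every prime field. Poonen's Bertini theorem \cite{PoonenBertini} provides one when the degree is large compared with the prime, and the classical Bertini theorem provides one when the prime is large compared with the degree. Raising the degree to reach one more prime enlarges the gap between these two ranges. Proposition~\ref{prop:bertini} closes the gap by working in $\pp^3 \times Y$ and raising the degree only on the first factor. Pullback by a power map then treats all primes outside a finite set that is independent of the degree, and Poonen's method treats the rest.

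\section{Preliminaries}

In this section, we recall the simultaneous resolution of a node and combine it with the geometric sieve. A \emph{node} of a surface, in characteristic different from $2$, is a hypersurface singularity with nondegenerate Hessian. We write $R_p$ for the henselization of $\zz$ at $p$, viewed as a subring of $\zz_p$. A \emph{Nisnevich neighborhood} of a point is an \'etale neighborhood with trivial residue field extension.

\subsection{Resolving nodes}
For $a \in pR_p$, let
\[
N_a := \Spec R_p[u,v,w]/(uv - w^2 + a).
\]

\begin{lem}\label{lem:morse}
Let $p$ be odd, let $\T$ be flat and of finite type over $R_p$ with smooth generic fiber, and let $x$ be an $\ff_p$-rational node of the special fiber. Then some Nisnevich neighborhood of $x$ is \'etale over $N_a$, for some nonzero $a \in pR_p$.
\end{lem}

\begin{proof}
Near $x$, the scheme $\T$ is defined by one equation $g$ in a smooth $R_p$-scheme of relative dimension $3$. The Hessian is nondegenerate, so Hensel's lemma gives a unique critical section of $g$ through $x$. Since $2$ is invertible, completing squares in the henselian local ring writes $g$ as the sum of its critical value and a nondegenerate ternary quadratic form over $R_p$. Such a form is isotropic modulo $p$, hence isotropic, and so is a unit multiple of $uv - w^2$ in suitable coordinates. The critical value is nonzero because the generic fiber is smooth.
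\end{proof}

\begin{lem}\label{lem:resolve}
Let $\X$ be flat and projective over $\zz$, and smooth outside a finite set $\Sigma$ of odd primes. Suppose that for each $p \in \Sigma$ there is a nonzero $a_p \in pR_p$ such that every singular point of $\X_{\ff_p}$ has a Nisnevich neighborhood in $\X_{R_p}$ that is \'etale over $N_{a_p}$. Let $K$ be a number field such that $a_p$ is a square in $K_\mathfrak{p}$ for all $p \in \Sigma$ and all $\mathfrak{p} \mid p$. Then $\X_K$ has everywhere good reduction. In particular, $\X_\qq$ is quadratically good.
\end{lem}

\begin{proof}
The element $a_p$ has a square root $b$ in the henselization of $\cO_K$ at $\mathfrak{p}$. Over this ring, $N_{a_p}$ has equation $uv = (w-b)(w+b)$. Blow up the ideal $(u, w-b)$. On the chart where $w - b = u\xi$, we have $v = \xi(u\xi + 2b)$. On the chart where $u = (w-b)\eta$, we have $w = \eta v - b$. Both charts are affine planes over the base, so the blowup is smooth. Moreover, the ideal is invertible away from the locus $u = v = w-b = w+b = 0$, which is supported at the node of the special fiber.

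The scheme $\X_{\cO_K}$ fails to be smooth at finitely many closed points. By the preceding paragraph, each such point $x$ has a Nisnevich neighborhood $U$ with a projective morphism $\widetilde U \to U$ that is an isomorphism away from $x$, where $\widetilde U$ is smooth over $\cO_K$. After shrinking $U$, we may assume that it has only one point over $x$. Then $U$ and $\X_{\cO_K} \smallsetminus \{x\}$ form an \'etale cover. The descent datum on $\widetilde U$ is determined by the identity on the diagonal of $U \times_{\X_{\cO_K}} U$ and by the isomorphism away from $x$. Descent at each of these points gives an algebraic space that is proper over $\X_{\cO_K}$ and smooth over $\cO_K$, with generic fiber $\X_K$.

A quadratic field satisfies the hypothesis whenever $K \otimes \qq_p \cong \qq_p[z]/(z^2 - a_p)$ for all $p \in \Sigma$. These are finitely many congruence conditions on the discriminant, at distinct odd primes. They are satisfied by a positive proportion of the fundamental discriminants of each sign.
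\end{proof}

\subsection{The sieve}
Let $\X \to \cS \to \A^n_\zz$ be projective morphisms. The auxiliary family $\cS$ is needed only for Theorem~\ref{thm:general}; in the other applications, $\cS = \X$. We say that a point $b$ of $\A^n_\zz$ is \emph{smooth} if $\X$ is smooth of relative dimension $2$ over a neighborhood of $b$. We say that $b$ is \emph{nodal} if its residue characteristic is not $2$ and, for $\T = \X$ or for $\T = \cS$,
\begin{enumerate}
\item $\X$ and $\T$ are flat of relative dimension $2$ over a neighborhood of $b$;
\item the fiber $\T_b$ has exactly one geometric singular point, which is a node;
\item the map $\X \to \T$ is \'etale at every singular point of $\X_b$.
\end{enumerate}

\begin{prop}\label{prop:sieve}
Suppose that
\begin{enumerate}
\item[(a)] for every prime $p$, some point of $\A^n(\ff_p)$ is smooth, and
\item[(b)] outside a closed subset of codimension at least $2$, every point of $\A^n_\qq$ is smooth or nodal.
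\end{enumerate}
Then $(\X_b)_\qq$ is quadratically good for a positive proportion of $b \in \zz^n$.
\end{prop}

\begin{proof}
The points that are neither smooth nor nodal form a constructible set. Let $Z \subset \A^n_\zz$ be its closure. By (b), $Z_\qq$ has codimension at least $2$, so $\# Z(\ff_p) \leq Cp^{n-2}$ for a constant $C$ and all sufficiently large $p$. Fix $M \geq 2$ such that this bound holds and $Cp^{-2} < 1$ for all $p > M$. Consider the $b \in \zz^n$ whose reduction is smooth for every $p \leq M$ and lies outside $Z$ for every $p > M$.

Ekedahl's theorem says that the upper density of the points that reduce into $Z$ modulo some prime greater than $M'$ tends to $0$ as $M' \to \infty$ \cite{Ekedahl}; see also \cite[Theorem~3.1]{PoonenSquarefree}. The density of our set is therefore the product of its local densities. The factors with $p \leq M$ are positive by (a), and the others are at least $1 - Cp^{-2}$. Hence the density is positive.

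For $b$ in this set, $\X_b$ is flat and projective over $\zz$ and smooth at $2$, so it is smooth outside a finite set $\Sigma$ of odd primes. For $p \in \Sigma$, the unique node of the fiber of $\T_b$ over $\ff_p$ is rational. The generic fiber of $\T_b$ is smooth near this node, because $\X_b \to \T_b$ is \'etale at a point above it. By Lemma~\ref{lem:morse} and condition (3), all singular points of the fiber of $\X_b$ have Nisnevich neighborhoods that are \'etale over one and the same $N_{a_p}$. Now apply Lemma~\ref{lem:resolve}.
\end{proof}

To verify (b), we use the following consequence of projective biduality \cite[Expos\'e~XVII]{SGA7}.

\begin{lem}\label{lem:dual}
Let $U$ be a smooth, geometrically irreducible, locally closed threefold in a projective space in characteristic $0$. Outside a closed subset of codimension at least $2$ in the dual projective space, every hyperplane section of $U$ is smooth or has exactly one geometric singular point, which is a node.
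\end{lem}

\section{A Bertini theorem over all prime fields}\label{sec:bertini}

Let $Y^\circ \subset Y$ be as in Theorem~\ref{thm:general}, and fix a closed embedding $Y \subset \pp^N_\zz$. Let $A_e$ be the affine space over $\zz$ of tuples $F = (s, f_1, \ldots, f_m)$, where $s$ is a form of degree $e$ on $\pp^3$ and each $f_i$ is a form of bidegree $(e,1)$ on $\pp^3 \times \pp^N$. Such a tuple defines
\[
S_F := \{s = 0\} \subset \pp^3 \qquad \text{and} \qquad X_F := \{f_1 = \cdots = f_m = 0\} \subset S_F \times Y.
\]
A tuple over a field is \emph{transverse} if $S_F$ is a smooth surface and $X_F$ is a smooth surface contained in $S_F \times Y^\circ$. By the Jacobian criterion, a transverse tuple is a smooth point of $A_e$ for the universal family $\X \to \cS \to A_e$.

\begin{prop}\label{prop:bertini}
If $e$ is a sufficiently large power of $2$, then $A_e(\ff_p)$ contains a transverse tuple for every prime $p$.
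\end{prop}

We treat large and small primes separately.

\begin{lem}\label{lem:large}
There is an integer $M$, independent of $e$, such that $A_e(\ff_p)$ contains a transverse tuple whenever $p \nmid Me$.
\end{lem}

\begin{proof}
Over $\qq$, intersect $\pp^2 \times Y$ with $m$ general forms of bidegree $(1,1)$. The boundary $\pp^2 \times (Y \smallsetminus Y^\circ)$ has dimension at most $m-2$, so the result is a smooth surface $X_1 \subset \pp^2 \times Y^\circ$. The preimages in $X_1$ of four general lines in $\pp^2$ form a simple normal crossings divisor. Identify $\pp^2$ with the plane $u_0 + u_1 + u_2 + u_3 = 0$, so that these lines are given by $u_i = 0$. All of these properties persist over $\zz[1/M]$, for some $M \geq 1$.

Now set $s = t_0^e + t_1^e + t_2^e + t_3^e$, and obtain $f_1, \ldots, f_m$ by substituting $u_i = t_i^e$ in the equations of $X_1$. Then $S_F$ is the Fermat surface and $X_F = S_F \times_{\pp^2} X_1$. Locally, $X_F$ is obtained from $X_1$ by adjoining $e$th roots of units and of members of a system of \'etale coordinates. Both surfaces are therefore smooth in characteristic $p \nmid Me$.
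\end{proof}

The proof of the next lemma follows Poonen's closed point sieve, including his use of $p$th powers to make the derivatives independent \cite[\S 2]{PoonenBertini}. We need two elementary facts from that paper. First, forms of degree $e$ surject onto the sections of $\cO(e)$ on any finite subscheme of length at most $e+1$. Second, the polynomials of degree at most $d$ on an affine space over $\ff_p$ restrict to a space of dimension at least $\min(d+1, r)$ on a closed point of degree $r$, and at least $d+1$ on a subvariety of positive dimension.

\begin{lem}\label{lem:small}
Fix a prime $p$. For all sufficiently large $e$, the set $A_e(\ff_p)$ contains a transverse tuple.
\end{lem}

\begin{proof}
On a standard affine chart of $\pp^3$, with coordinates $\tau_1, \tau_2, \tau_3$, we view $F$ as an $n$-tuple of polynomials of degree at most $e$, where $n = 1 + m(N+1)$. Transversality over a point $\tau$ depends only on the jet
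\[
jF(\tau) = (F, \partial_1 F, \partial_2 F, \partial_3 F)(\tau) \in \A^{4n}.
\]
Let $B \subset \A^{4n}$ be the closure of the set of jets for which it fails. This set does not depend on $e$, on $\tau$, or on the chart.

We claim that $B$ has codimension at least $4$. Failure requires $s(\tau) = 0$, which is one condition, together with one of the following.
\begin{enumerate}
\item The differential $ds$ vanishes at $\tau$. This is three further conditions.
\item The $f_i$ have a common zero in $\{\tau\} \times (Y \smallsetminus Y^\circ)$. This is at least $m - (m-4) = 4$ further conditions.
\item We have $ds \neq 0$, and the $f_i$ have a common zero $y \in Y^\circ$ at which their differentials on $\ker(ds) \oplus T_y Y^\circ$ are dependent. Linear forms generate the $1$-jets at $y$, so the $m$ values and the $m \times (m+2)$ matrix of derivatives can be prescribed freely. For fixed $y$, this is $m + 3$ conditions. Letting $y$ vary leaves at least three.
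\end{enumerate}
This proves the claim. Consequently, $\# B(\ff_q) \leq Cq^{4n-4}$ for all powers $q$ of $p$, with $C$ independent of $q$.

Choose $F \in A_e(\ff_p)$ uniformly at random. If $\tau$ is a closed point of degree $r \leq e/4$, then $jF(\tau)$ is uniformly distributed in $\ff_{p^r}^{4n}$. The probability $\lambda_\tau$ of transversality over $\tau$ is then independent of $e$ and is at least $1 - Cp^{-4r}$. It is also positive, since every jet with $s(\tau) \neq 0$ is allowed. There are at most $2p^{3r}$ closed points of degree $r$ in $\pp^3$, so the product $\lambda := \prod_\tau \lambda_\tau$ converges to a positive number.

Fix $r_0$ with $4Cp^{-r_0} < \lambda/2$. For large $e$, the jets at the points of degree less than $r_0$ are independent, so $F$ is transverse over all of them with probability at least $\lambda$. The probability of failure over some point with $r_0 \leq \deg \tau \leq e/4$ is at most $\sum_{r \geq r_0} 2Cp^{-r} < \lambda/2$. It remains to show that, on each chart, the probability of failure over a point of degree greater than $e/4$ tends to $0$.

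Put $d = \lfloor (e-1)/p \rfloor$, and write
\[
F = F_0 + G_0^p + \tau_1 G_1^p + \tau_2 G_2^p + \tau_3 G_3^p.
\]
Here $F_0$ is uniform in $A_e(\ff_p)$, the $G_i$ are independent uniform $n$-tuples of polynomials of degree at most $d$, and powers are taken entry by entry. Then $F$ is again uniform, and
\[
jF = jF_0 + \Big(G_0^p + \sum_{i=1}^3 \tau_i G_i^p,\ G_1^p,\ G_2^p,\ G_3^p\Big).
\]
Fix $F_0$. Replace the $4n$ entries $G^{(1)}, \ldots, G^{(4n)}$ of the $G_i$ by variables $g_1, \ldots, g_{4n}$, and let $B' \subset \A^3 \times \A^{4n}$ be the locus where the displayed expression lies in $B$. For fixed $\tau$, this expression is a bijection on geometric points of $\A^{4n}$. Hence $\dim B' \leq 4n-1$. Moreover, $B'$ is defined by a bounded number of equations of degree $O(e)$.

Intersect $B'$ successively with the hypersurfaces $g_\nu = G^{(\nu)}(\tau)$, for $\nu = 1, \ldots, 4n$. By B\'ezout's theorem, the number of irreducible components at each stage is bounded by a polynomial in $e$. Call a component \emph{negligible} if its image in $\A^3$ is a closed point of degree at most $e/4$. If a component $Z$ is not negligible, then the polynomials of degree at most $d$ restrict to a space of dimension at least $\min(d+1, e/4)$ on $Z$. The next hypersurface therefore contains $Z$ with probability at most $p^{-\min(d+1,\, e/4)}$.

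With probability tending to $1$, each step thus lowers the largest dimension of a component that is not negligible, as long as there is one. After $4n$ steps, only negligible components remain. The final intersection projects onto $\{\tau : jF(\tau) \in B\}$, and this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bertini}]
If $e$ is a power of $2$, then Lemma~\ref{lem:large} applies to every prime that does not divide $2M$. Lemma~\ref{lem:small} applies to the finitely many remaining primes once $e$ is large.
\end{proof}

\section{Applications to K3 and Enriques surfaces}

\subsection{Surfaces in projective space}

\begin{proof}[Proof of Theorem~\ref{thm:classical}\eqref{it:hyp}]
Apply Proposition~\ref{prop:sieve} to the universal surface of degree $d$. Condition (b) is Lemma~\ref{lem:dual} for the Veronese embedding of $\pp^3$. For (a), take the Fermat surface if $p \nmid d$, and take $t_0t_1 + t_2t_3$ if $p = d = 2$. If $p \mid d$ and $d \geq 3$, take the standard example
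\[
t_0^d + t_0t_1^{d-1} + t_1t_2^{d-1} + t_2t_3^{d-1}.
\]
The vanishing of its derivatives with respect to $t_0$, $t_1$, and $t_2$ forces $t_1 = t_2 = t_3 = 0$, and the equation then forces $t_0 = 0$. Hence this surface is smooth.
\end{proof}

\subsection{Enriques surfaces}
We use Horikawa's presentation as a quotient of a double cover of $\pp^1 \times \pp^1$ \cite{Horikawa}, with the involution replaced by the group scheme $\mu_2$.

\begin{proof}[Proof of Theorem~\ref{thm:classical}\eqref{it:enr}]
Let $x$ and $y$ be coordinates on $\pp^1_\zz \times \pp^1_\zz$, and let $z$ be the fiber coordinate on the total space of $\cO(2,2)$. Let $\mu_2$ act with weight $1$ on each of $x$, $y$, and $z$. The action is free except at the zero section over the four corners $\{0, \infty\}^2$. The quotient $W$ of the free locus is smooth over $\zz$. Indeed, one of the three odd coordinates is locally a unit, and its square, together with the ratios of the other two to it, gives coordinates on $W$.

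Consider the equations
\begin{equation}\label{eq:enr}
z^2 + hz = 1 + x^4 + y^4 - x^4y^4 + f.
\end{equation}
Here $h$ is a linear combination of $x$, $y$, $x^2y$, and $xy^2$, and $f$ is a linear combination of the nine monomials $x^iy^j$ with $0 \leq i,j \leq 4$, $i+j$ even, and $(i,j) \notin \{0,4\}^2$. These equations are invariant and avoid the fixed locus in every characteristic. Their quotients form a flat projective family $\X \to \A^{13}_\zz$ of surfaces in $W$. A smooth fiber in characteristic $0$ is the quotient of a K3 surface by a free involution, and so is an Enriques surface. Every fiber is smooth over the corners, where $z^2$ is one of the coordinates on $W$ and the derivative of the equation with respect to it is $1$.

We first check (b). The open subset $U \subset W_\qq$ lying over the torus has coordinate ring generated by $(xy)^{\pm 1}$, $(x/y)^{\pm 1}$, and $z/y$. These functions are ratios to $x^2y^2$ of variable monomials in \eqref{eq:enr}. Hence the linear system spanned by our equations embeds $U$, and Lemma~\ref{lem:dual} applies on $U$. A singular point over $x = 0$ requires the reduced curve
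\[
z^2 + \alpha yz = 1 + \beta y^2 + y^4
\]
to be singular, where $\alpha$ and $\beta$ are coefficients of $h$ and $f$. This is a nontrivial condition on $(\alpha, \beta)$. The derivative with respect to $x$ must also vanish at one of the finitely many singular points of this curve, which is a nontrivial condition on the coefficient of $xy$ in $f$. Such members thus have codimension at least $2$. The other three boundary lines are treated in the same way.

Next, we check (a). For odd $p$, take $h = f = 0$. The branch curve is the pullback, under the fourth power map, of a smooth curve of bidegree $(1,1)$ that is transverse to the toric boundary and avoids the corners. It is therefore smooth, and so is the surface.

For $p = 2$, take $h = x$ and $f = x^4y^2 + xy^3$. The double cover is \'etale where $h \neq 0$, so only the lines $x = 0$, $x = \infty$, and $y = \infty$ need attention, away from the corners. Near $x = 0$, use the coordinates $\eta = y^2$, $\xi = x/y$, and $\zeta = z/y$ on $W$, and use the analogous coordinates near the other two lines. Modulo $\xi^2$, the three equations are
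\begin{align*}
\zeta^2 + \xi\zeta &= \eta^{-1} + \eta + \xi\eta, \\
\zeta^2 + \xi\zeta &= \eta^{-1} + \eta + 1, \\
\zeta^2 &= \eta^{-1} + \eta + \xi.
\end{align*}
On $\xi = 0$, the derivative with respect to $\eta$ vanishes only at $\eta = 1$, where $\zeta$ is $0$, $1$, and $0$, respectively. In each case, the derivative with respect to $\xi$ is $1$. Hence this fiber is smooth, and Proposition~\ref{prop:sieve} applies.
\end{proof}

\subsection{An explicit K3 surface}
Equation \eqref{eq:seven} is the Tate normal form of an elliptic curve with a point of order $7$. No sieve is needed in this case.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The discriminant of \eqref{eq:seven} is
\[
t^7(t-1)^7(t^3 - 8t^2 + 5t + 1).
\]
As a form of degree $24$, it also vanishes to order $7$ at $t = \infty$. The fibers at $t = 0, 1, \infty$ are the curves $y^2 \pm xy = x^3$, which have split nodes in every characteristic. Along each of these nodes, the Weierstrass model over $\pp^1_\zz$ is \'etale locally given by $uv = \tau^7$, where $\tau$ is a coordinate on the base. Blowing up the singular sections repeatedly resolves these singularities simultaneously over $\zz$. Let $\X$ be the resulting flat projective model of the K3 surface.

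The cubic factor is monic, takes the values $1$ and $-1$ at $t = 0$ and $t = 1$, and has discriminant $7^4$. A Weierstrass model is smooth over a simple zero of its discriminant, so $\X$ is smooth over $\zz[1/7]$. Modulo $7$, the cubic factor is $(t+2)^3$. Completing the square gives the equation $w^2 = g(x,t)$, where
\[
g = 4x^3 + 4(t^2-t^3)x^2 + \big((1+t-t^2)x + t^2 - t^3\big)^2.
\]
We have $g(x,-2) = 4x^3 + 73x^2 - 120x + 144 \equiv 4(x+2)^3 \pmod 7$. The only possible singular point of $\X_{\ff_7}$ is thus at $w = 0$ and $x = t = -2$. At $(x,t) = (-2,-2)$, we compute
\[
g = 644, \qquad g_x = -364, \qquad g_t = -1400, \qquad g_{xx} = 98, \qquad g_{xt} = 736.
\]
The first four numbers are divisible by $7$, and the last is not. The quadratic part of $g$ modulo $7$ is therefore nondegenerate and split. As in Lemma~\ref{lem:morse}, the equation takes the form $uv = w^2 - a$, where $a$ is the critical value of $g$. Since the gradient is divisible by $7$, we have $a \equiv 644 \equiv 7 \pmod{49}$.

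Hence $a$ is $7$ times the square of a $7$-adic unit. By Lemma~\ref{lem:resolve}, the surface has everywhere good reduction over each quadratic field $K$ with $K \otimes \qq_7 \cong \qq_7(\sqrt 7)$. This says that the discriminant $D$ is divisible by $7$ and that $D/7$ is $1$, $2$, or $4$ modulo $7$. Fundamental discriminants are equidistributed among the $48$ nonzero classes modulo $49$, so these three classes have density $1/16$.
\end{proof}

\section{Proof of Theorems~\ref{thm:groups} and \ref{thm:general}}

We return to the family $\X \to \cS \to A_e$ of Section~\ref{sec:bertini}. It remains to verify condition (b) of Proposition~\ref{prop:sieve}.

\begin{lem}\label{lem:codim}
Outside a closed subset of codimension at least $2$, every point of $(A_e)_\qq$ is smooth or nodal.
\end{lem}

\begin{proof}
We may work over $\cc$. Let $D$ be an irreducible divisor in the locus of tuples that are not transverse. It suffices to show that a general point of $D$ is smooth or nodal.

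Suppose first that $D$ does not dominate the space of forms $s$. Then it is the preimage of a divisor $D_0$ in that space. Fix a general $s \in D_0$. For general $f_1, \ldots, f_m$, Bertini's theorem shows that $X_F$ avoids the boundary, is smooth over the smooth locus of $S_F$, and is \'etale over $S_F$ above any one prescribed point. Hence $D_0$ is the discriminant, and $S_F$ has a single node by Lemma~\ref{lem:dual}. Taking this node as the prescribed point, we see that $F$ is nodal, with $\T = \cS$.

Now suppose that $D$ dominates the space of forms $s$. Fix a general $s$, so that $S := S_F$ is smooth, and let $D'$ be an irreducible component of the fiber of $D$ over $s$. The connected group $\GL_m$ acts on $(f_1, \ldots, f_m)$ without changing $X_F$, and so preserves $D'$. If $D'$ did not dominate the space of tuples $(f_1, \ldots, f_{m-1})$, its equation would be independent of $f_m$. By symmetry, it would then be independent of every $f_i$, which is impossible.

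For general $f_1, \ldots, f_{m-1}$, the common zero locus in $S \times Y$ avoids $S \times (Y \smallsetminus Y^\circ)$, since the latter has dimension at most $m - 2$. This zero locus is therefore a smooth irreducible projective threefold, embedded by the forms of bidegree $(e,1)$. The corresponding fiber of $D'$ is a divisor in the space of forms $f_m$. By Lemma~\ref{lem:dual}, a general point of each of its components is nodal, with $\T = \X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $e \geq 5$ as in Proposition~\ref{prop:bertini}. By that proposition and Lemma~\ref{lem:codim}, the hypotheses of Proposition~\ref{prop:sieve} hold. Hence $X_F$ is quadratically good for a positive proportion of integral tuples $F$. These tuples are Zariski dense, so we may choose one that is transverse over $\qq$. Let $X := (X_F)_\qq$.

The surface $S_F(\cc)$ is simply connected. The Lefschetz theorem for smooth quasi-projective varieties says that a general linear section of dimension at least $2$ is connected and has the same fundamental group as the ambient variety \cite[Part~II, \S\S 1.2 and 5.1]{GM}. Thus, for a general complex tuple,
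\[
\pi_1(X_F(\cc)) \cong \pi_1\big(S_F(\cc) \times Y^\circ(\cc)\big) \cong \pi_1(Y^\circ(\cc)).
\]
The transverse tuples form a connected open set over which $\X$ is smooth and proper and maps to $Y^\circ$. The same conclusion therefore holds for $X$. Finally, any $m$ hyperplanes meet $Y_\cc$, so $X$ surjects onto the smooth surface $S_F$ of degree $e \geq 5$. Hence $X$ is of general type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $G$ act on the projective space $P$ over $\zz$ associated to the permutation module $\zz[G]^{\oplus 5}$, and let $m = 5|G| - 1$ be its relative dimension. An element $g \neq 1$ permutes the basis in cycles of length at least $2$. Over any algebraically closed field, each cycle contributes at most $1$ to the dimension of each eigenspace. The fixed locus of $g$ therefore has codimension at least $5|G|/2 \geq 5$ in every fiber of $P$.

Let $P^\circ \subset P$ be the open set on which $G$ acts freely, and put $Y = P/G$ and $Y^\circ = P^\circ/G$. Then $Y$ is projective over $\zz$. The map $P^\circ \to Y^\circ$ is finite and \'etale, so $Y^\circ$ is smooth over $\zz$. Every fiber of $Y \smallsetminus Y^\circ$ has dimension at most $m - 4$. Since $P^\circ(\cc)$ is simply connected, we have $\pi_1(Y^\circ(\cc)) \cong G$, and the theorem follows from Theorem~\ref{thm:general}.
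\end{proof}

\end{document}
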